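\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{The Rezk Completion for Complete and Cocomplete Topoi}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Type theory}
\keywords{Rezk completion, univalent foundations, topos, collection axiom}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\SET}{\mathsf{Set}}
\newcommand{\GSET}{G\text{-}\mathsf{Set}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Colim}{\mathsf{Colim}}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\trunc}[1]{\|{#1}\|}
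\newcommand{\dfn}[1]{\textbf{#1}}

\begin{document}
\maketitle

\begin{abstract}
The Rezk completion replaces a category by a weakly equivalent univalent one.
Wullaert and van der Weide proved that it lifts to elementary topoi.
For infinite limits, they obtained existence in the completion from a strong form of the axiom of choice.

In this work, we determine exactly how far their theorem extends to infinite limits and colimits.
For every class $\KK$ of arities, the Rezk completion lifts to elementary topoi with $\KK$-indexed limits or colimits if and only if the collection axiom holds for $\KK$.
In that case, every further structure given by universal properties with arities in $\KK$ lifts too.
For finite arities the axiom is provable, so that all finitary universal structure lifts.
For countable arities it is countable choice.
For arbitrary small arities it does not imply countable choice, and it is independent of univalent type theory.
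For Grothendieck topoi, no axiom is needed.
\end{abstract}

\section{Introduction}

Category theory in univalent foundations \cite{hottbook} is usually developed for \emph{univalent} categories, in which the identifications of two objects are the isomorphisms between them.
Important constructions, the tripos-to-topos construction among them, leave this class.
The \emph{Rezk completion} \cite{AKS} repairs this by providing a univalent category $\RC(\CC)$ and a weak equivalence $\eta : \CC \to \RC(\CC)$ for each category $\CC$.

An object of $\RC(\CC)$ only \emph{merely} has a preimage in $\CC$.
This is harmless for an operation with finitely many arguments, because finitely many preimages can be chosen together.
Much of topos theory, however, uses infinite limits and colimits.
The direct argument then needs infinitely many choices, and it is natural to ask whether they can be avoided.

In this work, we answer that question.
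The principle that matters is \emph{collection}, which permits several choices for each argument as long as there are not too many in total.
Our main result (\cref{thm:main}) says that, for every class $\KK$ of arities,
\begin{quote}
the Rezk completion lifts to $\KK$-cocomplete elementary topoi if and only if $\KK$-collection holds.
\end{quote}
The same is true for $\KK$-complete topoi.
Furthermore, collection suffices for lifting any universal structure with arities in $\KK$ on a $\KK$-complete or $\KK$-cocomplete category.

\subsection{Prior Work}

The Rezk completion is due to Ahrens, Kapulkin, and Shulman \cite{AKS}.
There are versions of it for monoidal categories \cite{WMA}, enriched categories \cite{vdW}, and groupoids with algebraic structure \cite{VW}.

The closest work is that of Wullaert and van der Weide \cite{WW}.
Their main theorem lifts the Rezk completion, as a left biadjoint, to elementary topoi and to W-topoi, which are elementary topoi with a natural numbers object.
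They treat the constituent structures one by one, and they name locally cartesian closed and abelian categories as future work.
In \cite[Section 4.1]{WW}, they also show that limits over a setcategory pass to $\RC(\CC)$ under the axiom of $(\infty,-1)$-choice.
They warn that this may fail without the axiom, but they give neither a converse nor a countermodel.

Two classical ideas enter our proofs.
One is the invariance of diagrammatic formulas under equivalence, due to Freyd and Blanc \cite{Freyd,Blanc}.
The other is descent along covers, as in the theory of stacks \cite{BP}.
Further sources are discussed in \cref{sec:related}.

\subsection{Overview and Contributions}

\begin{enumerate}
\item \cref{sec:rezk} fixes notation for the Rezk completion.
\item In \cref{sec:lifting}, we define \emph{specifications} of universal structure, and we reduce the lifting problem for a specification to a condition on its arities (\cref{thm:transfer}).
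\item In \cref{sec:main}, we prove the main theorem (\cref{thm:main}).
For the necessity of collection, we turn each instance of that axiom into a complete and cocomplete W-topos.
\item In \cref{sec:examples}, we consider particular arities.
The finite case contains the main theorem of \cite{WW} and the two extensions mentioned above (\cref{cor:finitary}).
The choice axiom that \cite{WW} uses for limits of a single shape turns out to be necessary (\cref{prop:single}).
Grothendieck topoi lift unconditionally (\cref{cor:grothendieck}), whereas the lifting to all cocomplete topoi is independent of the type theory (\cref{cor:independence}).
\item \cref{sec:related,sec:conclusion} compare our methods with the literature and list what remains open.
\end{enumerate}

\subsection{Foundations}
\label{sec:foundations}

We work in intensional type theory with univalent universes and propositional truncation $\trunc{-}$.
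We fix universes $\UU : \VV$, with $\UU$ contained in $\VV$, and we call the types in $\UU$ \dfn{small}.
Small types include $\NN$ and are closed under $\Pi$, $\Sigma$, identity types, finite sums, and truncation.
The categories that we complete have their objects and morphisms in $\VV$.
Such a category is \dfn{locally small} if its hom-sets are equivalent to small sets.
A type $A$ is \dfn{inhabited} if $\trunc{A}$ holds.

By \dfn{resizing} we mean that the type $\Omega$ of small propositions is equivalent to a small type.
It makes the category $\SET$ of small sets an elementary topos, and it provides small set quotients.
We use it only where we say so.
Choice and excluded middle are never assumed internally, while the models of \cref{sec:models} are built in a classical metatheory.
The proofs have not been checked in a proof assistant.

\section{On the Rezk Completion and Its Fibers}
\label{sec:rezk}

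In this section, we collect the facts about the Rezk completion that we use.
We follow the conventions of \cite{WW}.
Thus, categories need not be univalent, $f \cdot g$ means ``first $f$, then $g$'', and a category that \emph{has} certain limits comes with a choice of them.

A \dfn{Rezk completion} of $\CC$ is a fully faithful functor $\eta : \CC \to \RC(\CC)$ into a univalent category such that, for each object $y$ of $\RC(\CC)$, the type
\[
\fib(y) := \sum_{x : \CC} (\eta\,x \cong y)
\]
is inhabited.
Every category has a Rezk completion, possibly in a higher universe \cite{AKS}.
Since $\RC(\CC)$ is univalent, we may assume that $y$ is of the form $\eta\,x$ whenever our goal is a proposition.

\begin{proposition}[{\cite[Theorem 8.4]{AKS}}]
\label{prop:precomp}
For a univalent category $\EE$, the functor $(\eta \cdot -) : [\RC(\CC),\EE] \to [\CC,\EE]$ is an isomorphism of categories.
\end{proposition}

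In particular, any two Rezk completions of $\CC$ are equivalent.
The following notion isolates the one place where choice could be needed.

\begin{definition}
A small type $A$ is \dfn{liftable for $\CC$} if $\prod_{a : A} \fib(y_a)$ is inhabited for each family $y$ of objects of $\RC(\CC)$ indexed by $A$.
\end{definition}

We say that $A$ \dfn{satisfies choice} if $\prod_{a} Y(a)$ is inhabited for each family $Y : A \to \VV$ of inhabited types.
Such a type is liftable for every category.
Indeed, $\fib(y)$ is equivalent to a type in $\VV$: this is a proposition by univalence, and it is clear for $y = \eta\,x$.
Finite sets satisfy choice, by induction on their cardinality.

\section{On the Lifting of Universal Structure}
\label{sec:lifting}

In this section, we prove one lifting theorem for all structure defined by universal properties.
First, we recall a language for such properties in \cref{sec:formulas}.
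Then we use it to describe structured categories in \cref{sec:specifications}.
The theorem follows in \cref{sec:transfer}.

\subsection{Diagrams and Formulas}
\label{sec:formulas}

A \dfn{graph} $\Gamma$ consists of small types $V$ and $E$ with source and target maps $E \to V$.
These types need not be sets.
A \dfn{$\Gamma$-diagram} $d$ in $\CC$ assigns an object to each vertex and a morphism between the appropriate objects to each edge.

An \dfn{enlargement} $\Delta$ of $\Gamma$ consists of a number $n$ of new vertices and a small type $E'$ of new edges, with source and target maps $E' \to V + \Fin(n)$.
We write $\Gamma.\Delta$ for the graph with vertices $V + \Fin(n)$ and edges $E + E'$.
A $\Gamma.\Delta$-diagram is a pair $(d,b)$, where $d$ is a $\Gamma$-diagram and $b$ interprets the new vertices and edges.
We call $b$ an \dfn{extension} of $d$.
A \dfn{morphism of extensions} $b \to b'$ consists of $n$ morphisms, one at each new vertex, that form a natural transformation $(d,b) \to (d,b')$ together with the identities at the old vertices.
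In a univalent category, isomorphic extensions are equal, because the $n$ isomorphisms give identifications of objects, and transport along these is conjugation by the isomorphisms.

\begin{definition}
The \dfn{formulas} over a graph $\Gamma$ are generated inductively by
\begin{enumerate}
\item equations $p = q$ between finite paths in $\Gamma$ with the same endpoints;
\item implications $\varphi \to \psi$, and conjunctions and disjunctions indexed by small types;
\item quantifications $\forall \Delta.\,\chi$ and $\exists \Delta.\,\chi$, where $\chi$ is a formula over $\Gamma.\Delta$.
\end{enumerate}
\end{definition}

A formula $\varphi$ and a $\Gamma$-diagram $d$ determine a proposition $\varphi(d)$.
Equations compare composites, quantifiers range over the extensions of $d$, and disjunctions and existentials are truncated.
Unique existence of a tuple of morphisms is expressed in the usual way.
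Hence, for any formula $\chi$ over $\Gamma.\Delta$, there is a formula saying that $b$ is initial, or terminal, among the extensions of $d$ that satisfy $\chi$.

The second part of the next lemma is the theorem of Freyd and Blanc \cite{Freyd,Blanc} in our setting.
We include the proof to show that it needs no choice, even for infinite graphs.

\begin{lemma}
\label{lem:invariance}
Let $d$ be a $\Gamma$-diagram in $\CC$.
\begin{enumerate}
\item Each extension of $\eta\,d$ is merely equal to $\eta\,b$ for some extension $b$ of $d$.
Furthermore, $\eta$ induces an equivalence $(b_1 \cong b_2) \simeq (\eta\,b_1 \cong \eta\,b_2)$ for all extensions $b_1, b_2$ of $d$.
\item For each formula $\varphi$ over $\Gamma$, we have $\varphi(d)$ if and only if $\varphi(\eta\,d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An extension of $\eta\,d$ has finitely many new objects, so we may assume that all of them are of the form $\eta\,x$.
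Its new morphisms then have unique preimages, since $\eta$ is fully faithful.
Full faithfulness also gives the claim about isomorphisms.

We prove the second part by induction on $\varphi$, for all $d$ at once.
Equations are preserved and reflected because $\eta$ is a faithful functor.
The connectives follow from the induction hypothesis.
Now let $\chi$ be a formula over $\Gamma.\Delta$.
By the first part, and since $\chi$ denotes a proposition, $\chi$ holds for all extensions of $\eta\,d$ if and only if $\chi(\eta\,d,\eta\,b)$ holds for all $b$.
Likewise, it holds for some extension of $\eta\,d$ if and only if $\chi(\eta\,d,\eta\,b)$ holds for some $b$.
The induction hypothesis identifies $\chi(\eta\,d,\eta\,b)$ with $\chi(d,b)$, which settles both quantifiers.
\end{proof}

\subsection{Specifications and Structured Categories}
\label{sec:specifications}

\begin{definition}
An \dfn{operation} consists of a graph $\Gamma$, a formula $\varphi$ over $\Gamma$, an enlargement $\Delta$, and a formula $\psi$ over $\Gamma.\Delta$.
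Its \dfn{arity} is the type of vertices of $\Gamma$.
An \dfn{input} in $\CC$ is a $\Gamma$-diagram $d$ with $\varphi(d)$.
A \dfn{value} at $d$ is an extension $b$ with $\psi(d,b)$.
A \dfn{specification} $\TT$ is a family of operations indexed by a type in $\VV$.
\end{definition}

\begin{definition}
A \dfn{$\TT$-category} is a category that has a chosen value for each input of each operation of $\TT$, and in which there is exactly one isomorphism between any two values at the same input.
A functor $F$ between $\TT$-categories is a \dfn{$\TT$-functor} if, whenever $b$ is a value at an input $d$, the diagram $F\,d$ is an input and $F\,b$ is a value at it.
\end{definition}

Being a $\TT$-functor is a proposition, and it holds for identities and composites of $\TT$-functors.
With all natural transformations as $2$-cells, $\TT$-categories therefore form a bicategory.
It is the total bicategory of a displayed bicategory of the kind considered in \cite{WW}.

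\begin{example}[Limits and colimits]
\label{exa:limits}
Let $\Gamma$ be a graph and $\varphi$ the empty conjunction.
Let $\Delta$ add one vertex $z$ and an edge $v \to z$ for each vertex $v$ of $\Gamma$.
Let $\psi$ say that these form an initial cocone.
This operation specifies colimits of shape $\Gamma$ and the functors that preserve them.
Limits are dual.
\end{example}

\begin{example}[Topoi]
\label{exa:topoi}
We add the following operations to those for finite limits.
\begin{enumerate}
\item \emph{Exponentials.}
An input is a pair of objects $x, y$.
A value is a product cone $e \xleftarrow{\pi_1} p \xrightarrow{\pi_2} x$ with a morphism $\varepsilon : p \to y$, subject to the following formula.
For each product cone $z \xleftarrow{\rho_1} q \xrightarrow{\rho_2} x$ and each $f : q \to y$, there is exactly one pair $h : z \to e$, $k : q \to p$ with $k \cdot \pi_1 = \rho_1 \cdot h$, $k \cdot \pi_2 = \rho_2$, and $k \cdot \varepsilon = f$.
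\item \emph{Subobject classifier.}
The graph $\Gamma$ is empty.
A value is a morphism $\tau$ with terminal domain such that each monomorphism is a pullback of $\tau$ along exactly one morphism.
\item \emph{Natural numbers object.}
The graph $\Gamma$ is empty.
A value consists of a terminal object $t$ and morphisms $t \to n$ and $n \to n$, and it is initial among such data.
\end{enumerate}
The first two give elementary topoi with logical functors, and all three give W-topoi.
\end{example}

In these examples, values are automatically unique up to unique isomorphism.
The usual chosen structure and the $\TT$-structure can thus be constructed from one another, and they have the same structure-preserving functors.

\begin{definition}
\label{dfn:lifts}
The Rezk completion \dfn{lifts to $\TT$-categories} if, for each $\TT$-category $\CC$, there is a $\TT$-category structure on $\RC(\CC)$ such that
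\begin{enumerate}
\item $\eta$ is a $\TT$-functor;
\item for each univalent $\TT$-category $\EE$, precomposition with $\eta$ is an adjoint equivalence from the category of $\TT$-functors $\RC(\CC) \to \EE$ to the category of $\TT$-functors $\CC \to \EE$.
\end{enumerate}
\end{definition}

Suppose that Rezk completions exist in $\VV$, for instance as higher inductive types \cite{hottbook}.
Then \cref{dfn:lifts} says that the inclusion of univalent $\TT$-categories into all $\TT$-categories has a left biadjoint lying over $\RC$, which is the notion of lifting in \cite{WW}.

\subsection{The Transfer Theorem}
\label{sec:transfer}

\begin{theorem}
\label{thm:transfer}
Let $\CC$ be a $\TT$-category, and suppose that each arity of $\TT$ is liftable for $\CC$.
Then $\RC(\CC)$ is a $\TT$-category, and both conditions of \cref{dfn:lifts} hold for $\CC$.
\end{theorem}
\begin{proof}
Fix an operation $(\Gamma,\varphi,\Delta,\psi)$ of $\TT$ and an input $d'$ in $\RC(\CC)$.
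By liftability, univalence, and function extensionality, the family of objects of $d'$ is merely the image of a family in $\CC$.
By full faithfulness, $d'$ is then merely equal to $\eta\,d$ for a diagram $d$ in $\CC$.
By \cref{lem:invariance}, $d$ is an input, $\eta$ maps values at $d$ to values at $\eta\,d$, and each value at $\eta\,d$ is merely the image of a value at $d$.

We claim that the type of values at $d'$ is inhabited and that the type of isomorphisms between any two values is contractible.
The claim is a proposition, so we may assume $d' = \eta\,d$.
The image of the chosen value at $d$ proves the first half.
For the second half, we may assume that the two values are $\eta\,b_1$ and $\eta\,b_2$ for values $b_1, b_2$ at $d$.
Then $\eta\,b_1 \cong \eta\,b_2$ is equivalent to $b_1 \cong b_2$, which is contractible.

Since $\RC(\CC)$ is univalent, the claim implies that the values at $d'$ form an inhabited proposition.
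We thus obtain a chosen value, and $\RC(\CC)$ is a $\TT$-category.
By \cref{lem:invariance}, $\eta$ is a $\TT$-functor.

Let $\EE$ be a univalent $\TT$-category, and let $H : \RC(\CC) \to \EE$ be such that $\eta \cdot H$ is a $\TT$-functor.
To see that $H$ preserves an input $d'$ with a value $b'$, we may assume that $(d',b')$ is $(\eta\,d,\eta\,b)$ for an input $d$ with a value $b$.
Its image under $H$ is then the image of $(d,b)$ under $\eta \cdot H$, which is an input with a value.
Hence, $H$ is a $\TT$-functor if and only if $\eta \cdot H$ is one.
The isomorphism of \cref{prop:precomp} therefore restricts to the full subcategories of $\TT$-functors.
\end{proof}

\section{On the Lifting of Infinite Limits and Colimits}
\label{sec:main}

In this section, we characterize the classes of limits and colimits to which the Rezk completion for topoi lifts.
We state the result in \cref{sec:statement}.
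Its two directions are proved in \cref{sec:sufficient,sec:necessary}.

\subsection{Arity Classes and Collection}
\label{sec:statement}

\begin{definition}
An \dfn{arity class} is a type $\KK : \VV$ of \emph{codes} with a decoding map $\KK \to \UU$, which we suppress from the notation.
It comes with chosen codes for the following types, up to specified equivalences:
\begin{enumerate}
\item the finite types $\mathbf{0}$, $\mathbf{1}$, and $\mathbf{2}$;
\item $\sum_{i : I} J_i$, for $I : \KK$ and $J : I \to \KK$;
\item $i = i'$, for $I : \KK$ and $i, i' : I$.
\end{enumerate}
\end{definition}

\begin{example}
The \emph{finite} arities are coded by $\NN$, where $n$ stands for $\Fin(n)$.
The \emph{countable} arities are coded by $\NN \to \mathbf{2}$, where a sequence stands for the decidable subset of $\NN$ that it defines.
Their sums are coded with a pairing function.
The type $\SET_\UU$ of small sets and the universe $\UU$ are arity classes as well.
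\end{example}

Let $\Colim_\KK$ be the specification of coequalizers and of $I$-indexed coproducts for all $I : \KK$, and let $\Lim_\KK$ be its dual.
We call the corresponding categories \dfn{$\KK$-cocomplete} and \dfn{$\KK$-complete}.
The morphisms of $\KK$-cocomplete topoi are the logical functors that preserve these colimits, and dually.

\begin{definition}
Let $I : \KK$ and $Y : I \to \VV$.
A \dfn{sample} of $Y$ is a pair $t = (J,s)$ with $J : \KK$ and $s : J \to \sum_{i : I} Y(i)$.
It \dfn{reaches} $i : I$ if the small proposition
\[
S_t(i) := \Big\| \sum_{j : J} \pr_1(s\,j) = i \Big\|
\]
holds.
The axiom of \dfn{$\KK$-collection} says that, for each $I : \KK$ and each family $Y : I \to \VV$ of inhabited types, there merely exists a sample that reaches all elements of $I$.
\end{definition}

If every $I : \KK$ satisfies choice, then $\KK$-collection holds with $J = I$.

\begin{theorem}
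\label{thm:main}
Let $\KK$ be an arity class, and assume resizing.
The following are equivalent.
\begin{enumerate}
\item\label{it:coll} $\KK$-collection holds.
\item\label{it:all} The Rezk completion lifts to $\TT$-categories for every specification $\TT$ that contains $\Colim_\KK$ or $\Lim_\KK$ and whose arities have codes in $\KK$.
\item\label{it:cocomplete} The Rezk completion lifts to $\KK$-cocomplete elementary topoi.
\item\label{it:complete} The Rezk completion lifts to $\KK$-complete elementary topoi.
\item\label{it:weak} For every locally small W-topos $\EE$ that is both $\KK$-complete and $\KK$-cocomplete, $\RC(\EE)$ has $\KK$-indexed coproducts or has $\KK$-indexed products.
\end{enumerate}
Resizing is used only for the implication from (\ref{it:weak}) to (\ref{it:coll}).
\end{theorem}

Every finite set has a code.
Hence, (\ref{it:cocomplete}) and (\ref{it:complete}) are instances of (\ref{it:all}) by \cref{exa:limits,exa:topoi}, and each of them implies (\ref{it:weak}).
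The same remains true if we replace elementary topoi in (\ref{it:cocomplete}) and (\ref{it:complete}) by W-topoi or by arbitrary categories, so these variants are also equivalent to $\KK$-collection.
It remains to derive (\ref{it:all}) from (\ref{it:coll}), and (\ref{it:coll}) from (\ref{it:weak}).

\subsection{Collection Is Sufficient}
\label{sec:sufficient}

Collection supplies many preimages of each object, and a colimit glues them into one.
It is essential that the conclusion of the next lemma is not truncated.

\begin{lemma}
\label{lem:descent}
Let $\CC$ be $\KK$-cocomplete and $y : \RC(\CC)$.
From an inhabited $J : \KK$ and a map $J \to \fib(y)$, one can construct an element of $\fib(y)$.
\end{lemma}
\begin{proof}
Write the given map as $j \mapsto (x_j,\theta_j)$.
Let $u_{jk} : x_j \to x_k$ be the unique morphism with $\eta(u_{jk}) = \theta_j \cdot \theta_k^{-1}$.
Then $u_{jj} = \id$ and $u_{jl} \cdot u_{lk} = u_{jk}$.
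Since $J \times J$ has a code, we can form the coequalizer
\[
\coprod_{(j,k) : J \times J} x_j \;\rightrightarrows\; \coprod_{j : J} x_j \;\xrightarrow{\;q\;}\; z
\]
of the morphisms with components $\iota_j$ and $u_{jk} \cdot \iota_k$, where $\iota$ denotes the coprojections.
The family $c_j := \iota_j \cdot q$ is initial among the families out of the $x_j$ that satisfy $c_j = u_{jk} \cdot c_k$.

Fix $k : J$.
The family $(u_{jk})_j$ satisfies these equations, so there is an $m_k : z \to x_k$ with $c_j \cdot m_k = u_{jk}$ for all $j$.
In particular, $c_k \cdot m_k = \id$.
We also have $c_j \cdot m_k \cdot c_k = u_{jk} \cdot c_k = c_j$ for all $j$, whence $m_k \cdot c_k = \id$.
Thus, each $c_k$ is invertible.

Now consider the map $J \to (\eta\,z \cong y)$ that sends $j$ to $\eta(c_j)^{-1} \cdot \theta_j$.
Any two of its values are equal, because $\eta(c_j) = \theta_j \cdot \theta_k^{-1} \cdot \eta(c_k)$.
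A map into a set with this property factors through the propositional truncation of its domain, since its image is a proposition \cite{KECA}.
As $J$ is inhabited, we obtain an isomorphism $\eta\,z \cong y$.
\end{proof}

\begin{proposition}
\label{prop:sufficient}
Assume $\KK$-collection, and let $\CC$ be $\KK$-cocomplete or $\KK$-complete.
Then each $I : \KK$ is liftable for $\CC$.
\end{proposition}
\begin{proof}
The opposite of a Rezk completion is a Rezk completion, so it is enough to treat the cocomplete case.
Let $y$ be an $I$-indexed family in $\RC(\CC)$, and put $Y(i) := \fib(y_i)$.
Our goal is a proposition, so we may take a sample $(J,s)$ of $Y$ that reaches all of $I$.
For each $i : I$, the type
\[
J_i := \sum_{j : J} \big(\pr_1(s\,j) = i\big)
\]
has a chosen code and is inhabited.
Transporting $\pr_2(s\,j)$ along the given identification defines a map $J_i \to \fib(y_i)$.
Applying \cref{lem:descent} to each $i$ gives an element of $\prod_{i} \fib(y_i)$.
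\end{proof}

Together with \cref{thm:transfer}, this proves that (\ref{it:coll}) implies (\ref{it:all}).

\subsection{Collection Is Necessary}
\label{sec:necessary}

Assume resizing, and fix $I : \KK$ and a family $Y : I \to \VV$ of inhabited types.
We build a topos of group actions in which each object carries a sample that accounts for its action.
The Rezk completion only remembers that such a sample exists.
We then find an $I$-indexed family in the completion whose coproduct needs a sample that reaches all of $I$.

\subparagraph{The group}
With excluded middle, the group of order two would do in the following lemma.
In general, we use the free abelian group on $\Omega$.
The lemma is a case of the constructive fact that a set embeds into its free abelian group \cite{MRR}.

\begin{lemma}
\label{lem:group}
There are a small abelian group $H$ and a map $h : \Omega \to H$ such that $h(P) = 0$ if and only if $P$ holds.
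\end{lemma}
\begin{proof}
Let $M$ be the commutative monoid of finite lists in $\Omega$ modulo permutation.
Let $H$ be its group completion.
Its elements are the formal differences $m - n$, and $m - n = 0$ holds exactly if $m + k = n + k$ for some $k : M$.
Put $h(P) := [P] - [\top]$.
If $P$ holds, then $P = \top$, and so $h(P) = 0$.

Conversely, suppose that $h(P) = 0$.
Then there merely are lists $a = (P,k_1,\dots,k_n)$ and $b = (\top,k_1,\dots,k_n)$ and a permutation $\pi$ of $\{0,\dots,n\}$ with $a_r = b_{\pi(r)}$ for all $r$.
Let $N \geq 1$ be least with $\pi^N(0) = 0$.
Since $a_r = b_r$ for $r \neq 0$, we have
\[
P = a_0 = b_{\pi(0)} = b_{\pi^2(0)} = \dots = b_{\pi^N(0)} = \top.
\]
Hence, $P$ holds.
\end{proof}

Let $G$ be the small abelian group $I \to H$.
Let $\GSET$ be the univalent category of small sets with a $G$-action and equivariant maps.
It is a W-topos with all small limits and colimits, and these are computed on the underlying sets.
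In particular, the coproduct of a family $(X_l)_l$ is the set truncation of $\sum_l X_l$.
Exponentials are sets of all functions with the conjugation action.
The subobject classifier and the natural numbers object are $\Omega$ and $\NN$ with the trivial action.

\subparagraph{The topos}
For a sample $t$ of $Y$, consider the subgroup
\[
N_t := \{\, g : G \mid g(i) = 0 \text{ for all $i$ with } S_t(i) \,\}.
\]
We say that $t$ \dfn{supports} a $G$-set $X$ if $N_t$ acts trivially on $X$.

\begin{definition}
The objects of $\EE_Y$ are the pairs $(X,t)$ of a small $G$-set and a sample that supports it.
The morphisms $(X,t) \to (X',t')$ are all equivariant maps $X \to X'$.
\end{definition}

\begin{proposition}
\label{prop:topos}
The category $\EE_Y$ is a locally small W-topos that is $\KK$-complete and $\KK$-cocomplete.
Its Rezk completion is the full subcategory of $\GSET$ on the $G$-sets for which a supporting sample merely exists.
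\end{proposition}
\begin{proof}
We first choose a supporting sample for each construction in $\GSET$.
Let $L : \KK$, and let $t_l = (J_l,s_l)$ be a sample for each $l : L$.
Their \emph{sum} is the sample $t$ with code $\sum_l J_l$ and map $(l,j) \mapsto s_l(j)$.
It reaches everything that some $t_l$ reaches, so $N_t \subseteq N_{t_l}$ for all $l$.

Suppose that $t_l$ supports $X_l$ for all $l$.
Then each element of $N_t$ acts trivially on every $X_l$, and hence on their product and their coproduct.
For $L = \mathbf{2}$, it also acts trivially on the exponential of the two objects, and on equalizers and coequalizers of maps between them.
The sample with code $\mathbf{0}$ supports the trivial $G$-sets $\mathbf{1}$, $\Omega$, and $\NN$.

The forgetful functor $\EE_Y \to \GSET$ is fully faithful, so the objects just obtained have the required universal properties in $\EE_Y$.
For exponentials, this uses that the functor preserves binary products.
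For the subobject classifier, it uses that the functor preserves and reflects pullbacks, and hence monomorphisms.

Finally, a full subcategory of a univalent category is univalent, and the forgetful functor is essentially surjective onto the stated one.
\end{proof}

\subparagraph{The extraction of a sample}
For $i : I$, let $X_i$ be the set $H$ with the action $g * x := g(i) + x$.
Let $Q_i := \Omega^{X_i}$ be its power object, on which $g$ acts by translating subsets by $g(i)$.
Given $w : Y(i)$, the sample with code $\mathbf{1}$ and value $(i,w)$ supports both $X_i$ and $Q_i$.
Since each $Y(i)$ is inhabited, $X$ and $Q$ are $I$-indexed families in $\RC(\EE_Y)$.

\begin{proposition}
\label{prop:necessary}
Suppose that $X$ has a coproduct in $\RC(\EE_Y)$, or that $Q$ has a product in $\RC(\EE_Y)$.
Then there merely exists a sample of $Y$ that reaches all of $I$.
\end{proposition}
\begin{proof}
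We do not know that the inclusion into $\GSET$ preserves the given coproduct or product, so we use only its universal property.
For $j, i : I$, define
\[
\sigma_{ji} : X_j \to Q_i, \qquad \sigma_{ji}(x) := \{\, x' : H \mid \trunc{j = i} \text{ and } x' = x \,\}.
\]
This map is equivariant, because $\trunc{j = i}$ implies $g(j) = g(i)$ in the set $H$.
Moreover, $\sigma_{ii}$ is the singleton map, and so it is injective.

If $Z$ is a coproduct of $X$, then for each $i$ the family $(\sigma_{ji})_j$ induces a morphism $Z \to Q_i$.
If $Z$ is a product of $Q$, then for each $j$ the family $(\sigma_{ji})_i$ induces a morphism $X_j \to Z$.
In both cases, each $\sigma_{ii}$ factors through $Z$.
Hence, there is an injective equivariant map $X_i \to Z$ for every $i$.

Our goal is a proposition, so we may take a sample $t$ that supports $Z$.
Define $g : G$ by $g(i) := h(S_t(i))$.
By \cref{lem:group}, $g$ lies in $N_t$.
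Thus, $g$ acts trivially on $Z$, and therefore on every $X_i$.
This means that $h(S_t(i)) = 0$ for all $i$.
By \cref{lem:group} again, $t$ reaches every $i$.
\end{proof}

\cref{prop:topos,prop:necessary} show that (\ref{it:weak}) implies (\ref{it:coll}).
The proof of \cref{thm:main} is complete.

\section{Examples}
\label{sec:examples}

In this section, we specialize the preceding results.
We treat finite arities in \cref{sec:finitary}, and countable and single arities in \cref{sec:countable}.
In \cref{sec:grothendieck}, generators take the place of collection.
Lastly, two models in \cref{sec:models} settle the status of the theorem for arbitrary small arities.

\subsection{Finitary Structure}
\label{sec:finitary}

Collection holds for finite arities, so \cref{thm:main} contains the lifting to elementary topoi and W-topoi from \cite{WW}.
Since finite sets are liftable for every category, \cref{thm:transfer} applies even without limits or colimits.

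\begin{corollary}
\label{cor:finitary}
The Rezk completion lifts to $\TT$-categories for every specification $\TT$ with finite arities.
In particular, it lifts to regular, exact, abelian, and locally cartesian closed categories, to pretopoi, and to $\Pi W$-pretopoi.
\end{corollary}
\begin{proof}
Only the specifications have to be given, and all of them contain finite limits.
A formula $\psi$ over the empty graph is imposed as an \emph{axiom} by the operation with empty $\Gamma$ and $\Delta$ and true $\varphi$.
This puts no condition on functors.

For regular categories, we add the operation whose inputs are kernel pairs and whose values are their coequalizers, and the axiom that regular epimorphisms are stable under pullback.
For exact categories, the inputs are all equivalence relations, and a further axiom says that each is the kernel pair of its coequalizer.
For pretopoi, we also add finite coproducts and the axioms that they are disjoint and stable.
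For abelian categories, we take finite limits and colimits and the axioms that there is a zero object, that monomorphisms are kernels, and that epimorphisms are cokernels.

For dependent products, an input is a pair $z \xrightarrow{g} x \xrightarrow{f} y$.
A value consists of a morphism $e \to y$, a pullback $p \to x$ of it along $f$, and a factorization of $p \to x$ through $g$, and it is terminal among such data.
For W-types, an input is a morphism $f : x \to y$.
A value consists of an object $w$, a product cone of $w$ and $x$, a dependent product $e \to y$ of the projection $w \times x \to x$ along $f$, and a morphism $e \to w$, and it is initial among such data.
\end{proof}

\subsection{Countable Colimits and Colimits of a Single Shape}
\label{sec:countable}

\begin{corollary}
\label{cor:countable}
Assume resizing.
The Rezk completion lifts to elementary topoi with countable colimits if and only if $\NN$ satisfies choice.
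\end{corollary}
\begin{proof}
If $\NN$ satisfies choice, then so does each decidable subset of it, as we can extend a family by $\mathbf{1}$.
This gives collection for countable arities.
Conversely, let $(J,s)$ be a countable sample that reaches all of $\NN$.
For each $n$, we can compute the least $j : J$ with $\pr_1(s\,j) = n$, and these give a choice function.
Now apply \cref{thm:main}.
\end{proof}

If a category only has coproducts of one shape, then the gluing of \cref{lem:descent} is not available.
In this situation, choice is necessary.

\begin{proposition}
\label{prop:single}
For a small set $A$, the following are equivalent.
\begin{enumerate}
\item $A$ satisfies choice.
\item The Rezk completion lifts to $\TT$-categories whenever each arity of $\TT$ is finite or is $A$.
\item The Rezk completion of any category with $A$-indexed coproducts has $A$-indexed coproducts.
\end{enumerate}
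\end{proposition}
\begin{proof}
The first statement implies the second by \cref{thm:transfer}, and the second implies the third.
Assume the third, and let $Y : A \to \VV$ be a family of inhabited types.
Let $W$ be the inductive type with constructors $\mathsf{leaf} : \big(\sum_a Y(a)\big) \to W$ and $\mathsf{node} : (A \to W) \to W$.
Define small sets of leaves by
\[
L(\mathsf{leaf}\,u) := \mathbf{1}, \qquad L(\mathsf{node}\,f) := \sum_{a : A} L(f\,a).
\]
Reading off labels gives maps $\lambda_w : L(w) \to \sum_a Y(a)$, and $\pr_1 \circ \lambda_w$ makes $L(w)$ an object of the univalent category $\SET/A$.

Let $\CC$ have $W$ as its objects and the maps $L(w) \to L(w')$ over $A$ as its morphisms.
Then $\mathsf{node}$ provides $A$-indexed coproducts.
The Rezk completion of $\CC$ is the full subcategory of $\SET/A$ on the objects that are merely isomorphic to some $L(w)$.
It contains each point $a : \mathbf{1} \to A$, because $Y(a)$ is inhabited.
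A coproduct of these points is merely isomorphic to some $L(w)$.
Its coprojections then give an element of $L(w)$ over each $a$, and applying $\lambda_w$ yields an element of $\prod_a Y(a)$.
\end{proof}

By duality, the same holds for products.
The axiom of $(\infty,-1)$-choice says that all sets satisfy choice.
Hence, the lemma on infinite limits in \cite[Section 4.1]{WW} has a converse: its conclusion, for all shapes, implies the axiom that it assumes.

\subsection{Grothendieck Topoi}
\label{sec:grothendieck}

In this subsection, $\KK$ is $\SET_\UU$ or $\UU$, and $\CC$ is locally small and $\KK$-cocomplete.
Let $(g_a)_{a : A}$ be a family of objects with $A : \KK$.
It \dfn{generates} $\CC$ if, for each $x$, the canonical morphism
\[
\coprod_{a : A,\; f : g_a \to x} g_a \longrightarrow x
\]
is an epimorphism.
It \dfn{generates regularly} if each of these morphisms is merely a coequalizer.

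\begin{proposition}
\label{prop:generators}
If $\CC$ has a regularly generating family, then $\eta$ is an adjoint equivalence.
In particular, every small type is liftable for $\CC$.
\end{proposition}
\begin{proof}
Since $\eta$ is fully faithful, it suffices to construct an element of $\fib(y)$ for each $y$ \cite[Section 6]{AKS}.
Being equivalent to a small type is a proposition, so $\RC(\CC)$ is locally small.
By \cref{lem:invariance}, $\eta$ preserves colimits.

Let $P$ be the coproduct in $\CC$ of the $g_a$, indexed by the pairs $(a,f)$ with $f : \eta\,g_a \to y$.
These morphisms induce $p : \eta\,P \to y$.
Let $R$ be the coproduct of the $g_a$, indexed by the triples $(a,u,v)$ with $u, v : g_a \to P$ and $\eta(u) \cdot p = \eta(v) \cdot p$.
Let $q : P \to z$ be the coequalizer of the two evident morphisms $R \rightrightarrows P$.
Then $p = \eta(q) \cdot m$ for a unique $m : \eta\,z \to y$.

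It remains to show that $m$ is invertible.
This is a proposition, so we may assume $y = \eta\,x$.
Then $p = \eta(p_0)$ and $m = \eta(m_0)$ with $p_0 = q \cdot m_0$.
Up to reindexing the coproduct, $p_0$ is the canonical morphism for $x$.
We may therefore assume that it is a coequalizer of some $k_1, k_2 : w \to P$.
For each $f : g_a \to w$, the triple $(a, f \cdot k_1, f \cdot k_2)$ is an index of $R$, and so $f \cdot k_1 \cdot q = f \cdot k_2 \cdot q$.
As the family generates, we get $k_1 \cdot q = k_2 \cdot q$.
Hence, $q = p_0 \cdot n$ for some $n : x \to z$.
Since $p_0$ and $q$ are epimorphisms, $n$ is inverse to $m_0$.
\end{proof}

Following Giraud's characterization, we define a \dfn{Grothendieck topos} to be a locally small, $\KK$-cocomplete elementary topos with a generating family.

\begin{corollary}
\label{cor:grothendieck}
Let $\EE$ be a Grothendieck topos.
Then $\RC(\EE)$ is a Grothendieck topos, and $\eta$ is an adjoint equivalence.
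Furthermore, the conclusion of \cref{thm:transfer} holds for every specification $\TT$, of any arities, for which $\EE$ is a $\TT$-category.
\end{corollary}
\begin{proof}
In an elementary topos, each epimorphism is the coequalizer of its kernel pair \cite[Section IV.7]{MM}.
Hence, \cref{prop:generators} and \cref{thm:transfer} apply.
A family generates exactly if morphisms out of it detect equality of parallel morphisms.
This is a formula, so $(\eta\,g_a)_a$ generates $\RC(\EE)$ by \cref{lem:invariance}.
\end{proof}

\subsection{Two Models}
\label{sec:models}

We now work in ZFC with enough inaccessible cardinals.
By Shulman's theorem \cite{Shulman}, every Grothendieck $\infty$-topos interprets type theory with resizing and univalent universes.
There is such a universe for each sufficiently large inaccessible $\kappa$, and it classifies the relatively $\kappa$-compact morphisms.
A family is internally inhabited exactly if its projection is an effective epimorphism.
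We call a space \emph{$\kappa$-small} if its set of components and its homotopy groups have cardinality below $\kappa$.

\begin{proposition}
\label{prop:model-yes}
In the $\infty$-topos of sheaves on $\mathbb{R}$, collection holds for $\SET_\UU$ and for $\UU$, but $\NN$ does not satisfy choice.
\end{proposition}
\begin{proof}
Let $\UU$ correspond to a sufficiently large $\kappa$.
Then a sheaf over an open set is small exactly if its values are $\kappa$-small.
Each sheaf receives an effective epimorphism from a coproduct of open sets.
It therefore suffices to produce a sample whenever the context is an open set $O$.

So let $I \to O$ be small, and let $Y \to I$ be an effective epimorphism.
Consider the pairs of an open set $O'$ and a homotopy class of morphisms $O' \to I$ that lift to $Y$.
There are fewer than $\kappa$ of them.
Choose a lift for each pair, and let $J \to Y$ be the resulting morphism out of the coproduct of the $O'$.
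Then $J$ is small and $0$-truncated over $O$.
Now cover $Y$ by a coproduct of open sets.
The composite of this cover with $Y \to I$ is an effective epimorphism that factors through $J$.
Hence, $J \to I$ is an effective epimorphism, as required.

The failure of countable choice is well known.
Enumerate the pairs of rationals $a_n < b_n$, and let $Y_n$ be the coproduct of the open sets $(-\infty,b_n)$ and $(a_n,\infty)$.
Each $Y_n$ is inhabited.
Every nonempty open interval contains some $[a_n,b_n]$, and then $Y_n$ has no section over it.
Thus, $\prod_n Y_n$ is empty.
\end{proof}

For the second model, fix an inaccessible $\kappa$.
Every group embeds into an algebraically closed group \cite{Scott}, and nontrivial algebraically closed groups are simple \cite{Neumann} and acyclic \cite{BDH}.
Hence, there is a simple acyclic group of cardinality at least $\kappa$.
Let $B$ be its classifying space.

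\begin{lemma}
\label{lem:null}
Each local system of $\kappa$-small spaces on $B$ is constant, and its space of sections is equivalent to its fiber.
\end{lemma}
\begin{proof}
Let $X$ be a pointed $\kappa$-small space.
A pointed map $B \to X$ is trivial on fundamental groups, because $\pi_1(B)$ is simple and larger than $\pi_1(X)$.
It thus lifts to the universal cover, where it is null by obstruction theory, since $B$ is acyclic.
For $n \geq 1$, the suspension $\Sigma^n B$ is simply connected and acyclic, and so it is contractible.
Therefore, the space of pointed maps $B \to X$ is contractible.
As the base point was arbitrary, $X \to \mathrm{Map}(B,X)$ is an equivalence.
For a $\kappa$-small fiber $F$, we apply this to $X = B\mathrm{Aut}(F)$ and then to $X = F$.
\end{proof}

\begin{proposition}
\label{prop:model-no}
There is a model of the type theory of \cref{sec:foundations}, with resizing, in which collection holds neither for $\SET_\UU$ nor for $\UU$.
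\end{proposition}
\begin{proof}
Consider presheaves of spaces on the $\infty$-category obtained from $B$ by adjoining a terminal object $c$.
Such a presheaf $X$ consists of a local system $X_0$ on $B$, a space $X_1 = X(c)$, and a map from $X_1$ to the space $\mathrm{Sec}(X_0)$ of sections of $X_0$.
Take two of Shulman's universes $\VV_0 : \VV$, for inaccessibles above $|\pi_1(B)|$.

Call a morphism \emph{small} if its fibers at all objects are $\kappa$-small.
These morphisms are classified by the subobject $\UU$ of $\VV_0$ that consists of the small morphisms into representables.
As a subtype of a univalent universe, $\UU$ is a univalent universe in the style of Tarski, provided that it is closed under the type formers.
Sums, identity types, truncations, finite types, and $\NN$ are computed objectwise, so they preserve smallness.
All monomorphisms are small.
The subobject classifier has two elements at each point of $B$ and three at $c$, which gives resizing.

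For $\Pi$-types, let $X' \to X \to Z$ be small morphisms.
A fiber of the dependent product is computed by pulling back to a representable and taking the space of sections of $X' \to X$.
The slice over the representable of a point of $B$ is the $\infty$-category of spaces, where the claim holds by inaccessibility.
The representable of $c$ is terminal, so in that case $X$ and $X'$ have $\kappa$-small values.
We have
\[
\mathrm{Map}(X,X') \simeq \mathrm{Map}(X_1,X'_1) \times_{\mathrm{Map}(X_1,\mathrm{Sec}(X'_0))} \mathrm{Sec}\big((X'_0)^{X_0}\big),
\]
which is $\kappa$-small by \cref{lem:null}.
The same holds for $\mathrm{Map}(X,X)$.
The space of sections is a fiber of a map between these two spaces, so it is $\kappa$-small too.

Now let $I$ be the proposition with $I_0$ terminal and $I_1$ empty.
Let $Y$ be the representable of a point of $B$, so that $Y_0$ is the based path fibration and $Y_1$ is empty.
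Since $B$ is connected, $Y \to I$ is an effective epimorphism, and it is classified by $\VV$.
Suppose that one of the two collection axioms held.
Taking global sections is evaluation at $c$, which preserves effective epimorphisms.
Hence, the mere existence of a sample gives an actual small presheaf $J$ with a morphism $J \to Y$ such that $J \to I$ is an effective epimorphism.
The fibers of $J_0$ are nonempty, so $J_0$ has a section by \cref{lem:null}.
Then the based path fibration has a section, which makes $B$ contractible.
This contradicts $\pi_1(B) \neq 1$.
\end{proof}

Combining the two models with \cref{thm:main,cor:countable}, we obtain the following.

\begin{corollary}
\label{cor:independence}
The statement that the Rezk completion lifts to cocomplete elementary topoi is independent of univalent type theory with resizing.
This holds whether colimits are indexed by small sets or by all small types, and it also holds for complete topoi.
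Furthermore, the statement implies neither countable choice nor the lifting to elementary topoi with countable colimits.
\end{corollary}

\section{Related Work}
\label{sec:related}

In \cite{WW}, each lifting is derived from separate preservation and reflection lemmas for the structure at hand.
The proof of \cref{thm:transfer} follows that pattern, including the use of univalence to turn chosen structure into a proposition.
The separate lemmas are replaced by the invariance theorem of Freyd and Blanc \cite{Freyd,Blanc}, which was generalized by Makkai \cite{Makkai} and underlies \cite{ANST}.
The signatures of \cite{VW} describe algebraic structure on groupoids, and they are complementary to our specifications.

Rezk completions correspond semantically to stack completions, for which we refer to Bunge and Par\'e \cite{BP}.
\cref{lem:descent} is a type-theoretic form of the standard argument that colimits make descent data effective, and \cref{prop:generators} is the counterpart of the fact that Grothendieck topoi are stacks.
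A related distinction between weak and strong completeness of internal categories was studied by Hyland, Robinson, and Rosolini \cite{HRR}.

The topos $\EE_Y$ is modeled on the topos of uniformly continuous group actions \cite[Section A2.1]{Elephant}.
Our modification is that each object carries a sample as data, which is what lets the Rezk completion detect collection.
We know of no earlier equivalence between a lifting property of the Rezk completion and a collection axiom.

Collection in homotopy type theory is discussed by Rijke and Spitters \cite{RS}.
Swan \cite{Swan} showed that versions of collection and of countable choice fail in cubical sets over a metatheory with Brouwer's principle.
Thus, the unprovability of collection principles is not itself new.
\cref{prop:model-no} gives a classical model with resizing for the exact axioms that \cref{thm:main} requires.
Its indexing category is of the same kind as the one in the known countermodel to ``sets cover'' \cite{nlab}.

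\section{Conclusion}
\label{sec:conclusion}

\subparagraph{Conclusion}
We extended the Rezk completion for elementary topoi from finite arities to arbitrary arity classes, and we showed that collection is necessary and sufficient for this (\cref{thm:main}).
The same axiom lifts all further universal structure with those arities.
Finitary structure and Grothendieck topoi need no axiom.
For cocomplete topoi in general, some axiom is unavoidable, but a choice axiom is more than one needs.

\subparagraph{Future Directions}
Specifications describe structure that is unique up to unique isomorphism, so they do not cover monoidal or enriched categories.
A common generalization of \cref{thm:transfer} and \cite{WMA,vdW} would be useful.
Furthermore, \cref{lem:descent} uses that isomorphisms form a set.
An analogue for higher categories would have to take higher coherences of the descent data into account.

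\end{document}
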